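\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathbb F}
\newcommand{\ImH}{\operatorname{Im}\mathbb H}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\lr}[1]{\langle #1\rangle}

\title[Connected sums with exotic spheres]{On the curvature of some connected sums with exotic spheres: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
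We give a short proof of the theorem of Cavenaghi and Sperança that certain connected sums with exotic spheres carry metrics of positive Ricci and almost non-negative sectional curvature. The exotic gluing is written as a commutator whose support avoids the points where Ricci positivity is delicate. The curvature bounds then follow from O'Neill's formula and one inequality for connection metrics.
\end{abstract}

\maketitle

\section{Introduction}

Lower bounds on Ricci or sectional curvature are hard to carry through a connected sum, even when one summand is a homotopy sphere. Symmetry helps. Building on \cite{GM,Du,Sp}, Cavenaghi and Sperança \cite{CS} placed many such sums in \emph{cross-diagrams}
\[
M\longleftarrow P\longrightarrow M\#\Sigma ,
\]
where the arrows are the quotients by two commuting free actions of a compact group. This note gives a short proof of their main application, \cite[Theorem 1.1]{CS}. It concerns sequences of metrics $g_n$ with
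\begin{equation}\label{eq:goal}
\Ric_{g_n}>0,\qquad \sec_{g_n}\geq -1/n,\qquad \diam_{g_n}\leq 1/n .
\end{equation}
In the statement, sphere bundles are linear and $m\geq1$.

\begin{theorem}\label{thm:main}
Let $\Sigma^7$ and $\Sigma^8$ be arbitrary homotopy spheres, let $\Sigma^{10}$ be a homotopy sphere that is a spin boundary, and let $\Sigma^{4m+1}$, $\Sigma^{8m+5}$ be Kervaire spheres. Metrics satisfying \eqref{eq:goal} exist on:
\begin{enumerate}[$(i)$]
\item $M^7\#\Sigma^7$, for every $S^3$-bundle $M^7$ over $S^4$;
\item $M^8\#\Sigma^8$, for $M^8$ an $S^3$-bundle over $S^5$ or an $S^4$-bundle over $S^4$;
\item $(M^8\times S^2)\#\Sigma^{10}$, for $M^8$ as in $(ii)$, and $M^{10}\#\Sigma^{10}$, for $M^{10}$ an $S^3$-bundle over $S^7$, an $S^5$-bundle over $S^5$ or an $S^6$-bundle over $S^4$;
\item $M^{4m+1}\#\Sigma^{4m+1}$, for $M^{4m+1}$ one of the following:
 \begin{enumerate}[$(a)$]
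 \item a multiple of the unit tangent bundle of $S^{2m+1}$,
 \item the $\C P^m$-bundle associated to a multiple of $U(m+1)\to S^{2m+1}$,
 \item $U(m+2)/(SU(2)\times U(m))$;
 \end{enumerate}
\item $(M^{8m+k}\times N^{5-k})\#\Sigma^{8m+5}$, for $N$ a point or a closed manifold with metrics satisfying \eqref{eq:goal}, and $M^{8m+k}$ one of the following:
 \begin{enumerate}[$(a)$]
 \item the $(k-1)$-fold fiberwise suspension of a multiple of the unit tangent bundle of $S^{4m+1}$,
 \item the $\HH P^m$-bundle associated to a multiple of $Sp(m+1)\to S^{4m+3}$ $(k=3)$,
 \item $Sp(m+2)/(Sp(2)\times Sp(m))$ $(k=0)$,
 \item a manifold of dimension $8m+1$ from $(iv)$ $(k=1)$.
 \end{enumerate}
\end{enumerate}
If $N$ is any closed manifold of positive Ricci curvature, the manifolds in $(v)$ still have metrics of positive Ricci curvature.
\end{theorem}

Some comments on the wording are needed. We have corrected misprinted dimensions in $(v)(a)$ and $(v)(b)$. The diameter condition is printed in \cite{CS} as $\diam\geq1/n$. That version follows from $\Ric>0$ by scaling, so Theorem \ref{thm:main} contains it for every Ricci positive $N$. With the usual condition $\diam\leq 1/n$, some restriction on $N$ is necessary: connected sums of arbitrarily many copies of $S^2\times S^2$ have $\Ric>0$ \cite{SY}, whereas \eqref{eq:goal} bounds the Betti numbers \cite{Gr}. Linearity of the bundles, which is implicit in \cite{CS}, cannot be dropped either. By \cite{CrSS}, a class in $\pi_3\mathrm{Diff}(D^6,\partial)$ yields an $S^6$-bundle over $S^4$ with non-zero $\alpha$-invariant.

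We deduce Theorem \ref{thm:main} from a criterion. Let $W$ be a representation of $G$ and let $\phi:W\to G$ be a \emph{twisting function}, that is, a smooth map, equal to $1$ outside a compact set, with $\phi(gw)=g\phi(w)g^{-1}$. Gluing two discs along $W\cup\{\infty\}$ by the diffeomorphism $\hat\phi(w)=\phi(w)w$ gives a homotopy sphere $\Sigma_\phi$.

\begin{theorem}\label{thm:criterion}
Let $G$ be a compact connected group with simple Lie algebra. Let it act isometrically on a closed manifold $M^\ell$ with $\sec\geq-\delta$, $\delta\geq0$, and trivially on $N$, a point or a closed manifold with $\Ric>0$. Let $Z\subset M$ be a compact invariant set without fixed points such that:
\begin{enumerate}
\item $\sec\geq0$ and $\Ric>0$ on $M\setminus Z$;
\item there is $c>\ell\delta$ such that, for every $x\in Z$ and every unit $X\in T_xM$, some unit $Y\in T_xM$ orthogonal to the orbit $Gx$ has $\lr{R(X,Y)Y,X}\geq c$.
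\end{enumerate}
Let $W\times\R\subset M\times N$ be an equivariant chart and $\phi:W\to G$ a twisting function with $\supp\phi\times\{0\}\subset\operatorname{int}Z\times N$. Then, for every $\epsilon>0$, $(M\times N)\#\Sigma_\phi$ has a metric with
\[
\Ric>0,\qquad \sec\geq\min\{0,\min\sec_{M\times N}\}-\epsilon,\qquad \diam\leq\diam(M\times N)+\epsilon .
\]
\end{theorem}

In \cite{CS} the curvature is lifted from the common orbit space of $M$ and $M\#\Sigma$, by one of two routes. The first uses the theorems of Searle--Wilhelm \cite{SW}, which require a conformal change along the singular strata. Cavenaghi--Silva--Sperança \cite{CSS} shortened the proof of the Ricci lifting theorem and showed that, in general, Cheeger deformations alone do not suffice. The second route uses Müter's formula for Cheeger deformations and assumes positive horizontal Ricci curvature. This assumption fails already for the product metric on $S^4\times S^3$ (see the remark in section \ref{ssec:proofbundles}).

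The simplification here is to keep all twisting inside $Z$. Off $Z$ the new metric is a Cheeger deformation \cite{Ch} of a metric satisfying (1), and no error term appears. On $Z$ a single plane through each vector outweighs the errors. Thus we need no lifting theorem, conformal change, stratification or curvature of orbit spaces. We do not reprove the other two theorems in the introduction of \cite{CS}.

Several ingredients come from earlier work. Section \ref{sec:bundles} is a two-chart case of the construction in \cite{CS}, proved again here. Its relation to plumbing is due to Sperança \cite{Sp}, and the identity in Lemma \ref{lem:commutator} appears, for the Kervaire $9$-sphere, in Chen--Deng--Ni--Zhang \cite[Proposition 3.4]{CDNZ}. Plumbing commutators that are trivial near the two axes are used by Casals--Keating--Smith \cite[\S2.2]{CKS} in symplectic topology. Shrinking fibers is the method of Poor \cite{Po}, Nash \cite{Na} and Fukaya--Yamaguchi \cite{FY}; see Schwachhöfer--Tuschmann \cite{ST} for Ricci curvature of quotients. Recently Galaz-García \cite{GG} used the bundles of \cite{Sp} to obtain positive sectional curvature on $\Sigma^8$ and $\Sigma^{10}$ themselves. We use none of these curvature theorems. Apart from textbook material, the proof quotes only the classical topological facts stated in section \ref{sec:examples}.

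\subsection{Notation}
Closed manifolds are assumed connected, and compact groups carry bi-invariant metrics. We write $K(X,Y)=\lr{R(X,Y)Y,X}$ and $\Ric(X)=\Ric(X,X)$. \emph{O'Neill's inequality} \cite{ON} says that a Riemannian submersion does not decrease $K$ on pairs of horizontal vectors.

On a $G$-manifold, $\xi^*$ is the action field of $\xi\in\lie g$, $\lie g_x$ is the isotropy algebra at $x$, and $\mathcal H_x$ is the normal space of the orbit. Groups act trivially on summands written $\R^j$. An \emph{equivariant chart} is an equivariant open embedding of a representation. At a fixed point, the exponential map on a small ball, reparametrized radially away from the center, provides one. The unit sphere of $W$ is $S(W)$. The group $S^3=Sp(1)=SU(2)$ acts on $\HH\cong\C^2$ by left multiplication and on $\ImH$ by conjugation. The support of a group-valued map is the closure of the set where it differs from $1$.

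\section{Constructing the bundles}\label{sec:bundles}

One construction will produce both the bundles over spheres and the connected sums. Fix a homomorphism $\rho:G\to H$ of compact connected groups.

\begin{definition}
A \emph{$\rho$-twisting function} is a smooth, compactly supported map $\gamma:W\to H$ with $\gamma(gw)=\rho(g)\gamma(w)\rho(g)^{-1}$.
\end{definition}

Let $B$ be a closed $G$-manifold with an equivariant chart $O_1=W\times\R$, and put $O_0=B\setminus(\supp\gamma\times\{0\})$. On $O_0\cap O_1$ define the smooth map
\[
\psi(w,t)=\begin{cases}\gamma(w),&t>0,\\ 1,&t\leq0.\end{cases}
\]
Identifying $(x,h)\in O_0\times H$ with $(x,\psi(x)h)\in O_1\times H$ gives a principal $H$-bundle $\pi:P_\gamma\to B$, with $H$ acting on the right. Since $\psi$ is equivariant, the formula
\[
g\star(x,h)=(gx,\rho(g)h)
\]
defines a $G$-action on $P_\gamma$ commuting with $H$. We denote its action fields by $\xi^\star$.

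Let $\omega_i=h^{-1}dh$ be the trivial connection on $O_i\times H$. Choose an invariant function $\chi$ equal to $1$ near $\supp\gamma\times\{0\}$ and compactly supported in any prescribed neighborhood of this set in $O_1$. Then
\begin{equation}\label{eq:omega}
\omega=(1-\chi)\omega_0+\chi\omega_1
\end{equation}
is a $\star$-invariant connection. It equals $\omega_0$ off $\supp\chi$. It equals $\omega_1$ near $(w,t)$ whenever $\gamma$ is constant near $w$. In both regions it is flat.

For a twisting function $\phi$, that is, for $\rho=\mathrm{id}_G$, equivariance gives $\phi(\phi(w)^aw)=\phi(w)$ for all $a\in\mathbb Z$. Hence $\hat\phi$ is a diffeomorphism whose $a$-th power is $\widehat{\phi^a}$, and $\Sigma_{\phi^a}$ is the $a$-th multiple of $\Sigma_\phi$. As $\supp\phi^a\subset\supp\phi$, Theorem \ref{thm:criterion} treats all multiples of $\Sigma_\phi$ at once, so we may ignore orientation conventions. Precomposing $\phi$ with a dilation changes $\hat\phi$ by an isotopy and leaves $\Sigma_\phi$ unchanged.

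\begin{proposition}\label{prop:sum}
For a twisting function $\phi$, the $\star$-action on $P_\phi$ is free and its quotient is $B\#\Sigma_\phi$.
\end{proposition}
\begin{proof}
On $O_i\times G$ the action is free, with quotient map $(x,h)\mapsto h^{-1}x\in O_i$. So the quotient is obtained by attaching $O_1$ to $O_0$ through $x\mapsto\psi(x)x$. In other words, $B$ is slit along a ball in $W\times\{0\}$ containing $\supp\phi$ in its interior, and reglued by $\hat\phi$. Choose a smooth disc in $W\times(-\infty,0]$ whose boundary contains that ball. The operation removes this disc and glues it back by $\hat\phi$, extended by the identity. This is the connected sum with $\Sigma_\phi$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Three twisting functions}\label{ssec:blocks}
Let $\F=\C$ or $\HH$ and $d=\dim_\R\F$. Write $\hat e=e/|e|$, and let $\dagger$ denote conjugate transposition. Take a smooth compactly supported map $q:(0,\infty)\times\R^{d-2}\to S(\F)$ of degree one. The quasi-reflections
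\begin{equation}\label{eq:reflection}
(e,t)\longmapsto I+\hat e\,\big(q(|e|,t)-1\big)\,\hat e^\dagger,\qquad (e,t)\in\F^m\oplus\R^{d-2},
\end{equation}
represent, up to sign, the characteristic map of $U(m+1)\to S^{2m+1}$, respectively of $Sp(m+1)\to S^{4m+3}$. This is the classical formula of \cite[\S24]{St}, read in stereographic coordinates; only the degree of $q$ affects the homotopy class.

For $\F=\HH$ call this map $\kappa_m$. For $\F=\C$ take $q=\exp(i\theta)$, where $\theta:[0,\infty)\to\R$ equals $2\pi$ near $0$ and vanishes near infinity. Multiply \eqref{eq:reflection} by $\exp(-i\theta(|e|)/m)$ and call the result $\tau_m$. It has determinant one and the same class in $\pi_{2m}U(m)$. Finally, put $\iota(e)=\exp(\theta(|e|)\hat e/2)$ for $e\in\ImH$. We obtain twisting functions
\[
\iota:\ImH\to S^3,\qquad \tau_m:\C^m\to SU(m),\qquad \kappa_m:\HH^m\oplus\R^2\to Sp(m).
\]
Each domain is the sum of a trivial representation and $E=\ImH$, $\C^m$ or $\HH^m$. We always write $e$ for the $E$-component. The key property is that
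\begin{equation}\label{eq:central}
\text{each of $\iota,\tau_m,\kappa_m$ is a central constant for small $|e|$.}
\end{equation}
The map $\iota$ has degree $\pm1$. Since $\pi_4U(3)=0=\pi_6Sp(2)$, the maps $\tau_2$ and $\kappa_1$ generate $\pi_4S^3$ and $\pi_6S^3$.

\subsection{Exotic spheres}\label{ssec:spheres}
Given smooth compactly supported maps $\alpha:\R^p\to SO(p')$ and $\beta:\R^{p'}\to SO(p)$, set
\[
f_1(x,y)=(x,\alpha(x)y),\qquad f_2(x,y)=(\beta(y)x,y).
\]
The commutator $(f_1f_2)^{-1}f_2f_1$ has compact support, and the twisted sphere it defines is Milnor's bilinear pairing $\sigma(\alpha,\beta)\in\Theta_{p+p'+1}$. Up to orientation, this sphere bounds the plumbing of the disc bundles with characteristic maps $\alpha\oplus1$ and $\beta\oplus1$ (\cite{Mi}, \cite[p.~834]{La}). We use the following known values.
\begin{itemize}
\item If $\alpha$ and $\beta$ generate $\pi_3SO(3)$, then $\sigma(\alpha,\beta)$ generates $\Theta_7\cong\mathbb Z_{28}$. Indeed, the plumbing has signature $0$ and $p_1^2=\pm32$, so the Eells--Kuiper invariant \cite{EK} is $\pm32/896=\pm1/28$.
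\item If $\alpha\in\pi_3SO(4)$ is the class of left multiplication and $\beta$ generates $\pi_4SO(3)$, then $\sigma(\alpha,\beta)$ generates $\Theta_8\cong\mathbb Z_2$ (\cite[Example 1]{Fr}; see also \cite[\S3.1]{Wa}, \cite{Sp}).
\item If $\alpha$ and $\beta$ generate $\pi_3SO(6)$ and $\pi_6SO(3)$, then the multiples of $\sigma(\alpha,\beta)$ include the subgroup $\mathbb Z_3\subset\Theta_{10}$ of spin boundaries (\cite[Example 2]{Fr}; see also \cite[\S3.2]{Wa}).
\item If $\alpha\oplus1$ and $\beta\oplus1$ both represent $TS^{2j+1}$, then $\sigma(\alpha,\beta)$ is, by definition, the Kervaire sphere $\Sigma^{4j+1}$.
\end{itemize}

\begin{lemma}\label{lem:commutator}
Let $\alpha:W_1\to G$ and $\beta:W_2\to G$ be twisting functions, each acting on the domain of the other. Then
\[
\phi(x,y)=\alpha(x)\beta(y)\alpha(x)^{-1}\beta(y)^{-1}
\]
is a twisting function on $W_1\oplus W_2$, and $\Sigma_\phi=\sigma(\alpha,\beta)$.
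\end{lemma}
\begin{proof}
The map $\phi$ is equivariant and supported in $\supp\alpha\times\supp\beta$. With $a=\alpha(x)$ and $b=\beta(y)$,
\[
f_2f_1(x,y)=(aba^{-1}x,\,ay)=\phi(x,y)\cdot(bx,\,bab^{-1}y)=\phi(x,y)\cdot f_1f_2(x,y).
\]
Since $f_1f_2$ is equivariant, $(f_1f_2)^{-1}f_2f_1=\hat\phi$.
\end{proof}

The tangent bundles of $S^{2m+1}$ and $S^{4m+3}$ are associated to the two principal bundles of section \ref{ssec:blocks}, with fibers $\C^m\oplus\R$ and $\HH^m\oplus\R^3$. So every sphere in Theorem \ref{thm:main} is a multiple of $\Sigma_\phi$ for one of these commutators:
\begin{equation}\label{eq:spheres}
\begin{array}{c|ccccc}
 &\Sigma^7&\Sigma^8&\Sigma^{10}&\Sigma^{4m+1}&\Sigma^{8m+5}\\ \hline
G&S^3&S^3&S^3&SU(m)&Sp(m)\\
(\alpha,\beta)&(\iota,\iota)&(\iota,\tau_2)&(\iota,\kappa_1)&(\tau_m,\tau_m)&(\kappa_m,\kappa_m)
\end{array}
\end{equation}
Let $E_i\subset W_i$ be the summands singled out above, with components $e_i$. A commutator is trivial when either entry is central. By \eqref{eq:central}, $|e_1|$ and $|e_2|$ therefore range over compact subsets of $(0,\infty)$ on $\supp\phi$. Precomposing $\beta$ with a dilation makes the two ranges disjoint. Thus we may assume
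\begin{equation}\label{eq:support}
0<|e_1|<|e_2|\quad\text{on }\supp\phi .
\end{equation}

\section{Connected sums}\label{sec:sums}

We now put $G$-actions on the manifolds $M\times N$ of Theorem \ref{thm:main}, with $G$ as in \eqref{eq:spheres}. Outside $(v)$, $N$ is a point, except that $N=S^2$ in the first case of $(iii)$. In $(iv)$ we assume $m\geq2$, since for $m=1$ the manifolds in question are $S^2\times S^3$ and $S^5$. Then $\lie g$ is always simple.

In each case $M$ will have a fixed point with isotropy representation $E_1\oplus E_2$ plus a trivial summand. Counting dimensions, the product of an equivariant chart at this point with a chart of $N$ is an equivariant chart $(W_1\oplus W_2)\times\R\subset M\times N$. Proposition \ref{prop:sum} then yields the required connected sum.

\subsection{Bundles over spheres}\label{ssec:bundles}
Let $B=S(W\oplus\R^2)$, with the stereographic chart $W\times\R$. Let $F=H/L$ be a sphere or a projective space, presented as a rank one symmetric space. Given $\rho:G\to L\subset H$ and a $\rho$-twisting function $\gamma:W\to H$, the quotient $M=P_\gamma/L$ is the $F$-bundle over $B$ with characteristic map $\pm[\gamma]$. The $\star$-action descends to $M$ and is the product action on each $O_i\times F$.

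We use the following data, where $a,b\in\mathbb Z$ and $\mathbb P$ denotes projectivization. In the description of $F$, the group $G$ acts on the first summand only, and so does $\gamma$ in the last five rows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c}
G&W&B&F&\gamma\\ \hline
S^3&\ImH&S^4&S(\ImH\oplus\R)&v\mapsto\iota^av\,\iota^b\\
S^3&\HH&S^5&S(\ImH\oplus\R)&v\mapsto\tau_2^av\,\tau_2^b\\
S^3&\HH\oplus\R^2&S^7&S(\ImH\oplus\R)&v\mapsto\kappa_1^av\,\kappa_1^b\\
S^3&\ImH&S^4&S(\HH\oplus\R),\ S(\HH\oplus\R^3)&\iota^a\\
S^3&\HH&S^5&S(\ImH\oplus\R^3)&1\\
SU(m)&\C^m&S^{2m+1}&S(\C^m\oplus\R),\ \mathbb P(\C^m\oplus\C)&\tau_m^a\\
Sp(m)&\HH^m=\C^{2m}&S^{4m+1}&S(\C^{2m}\oplus\R^k),\ \mathbb P(\C^{2m}\oplus\C)&\tau_{2m}^a\\
Sp(m)&\HH^m\oplus\R^2&S^{4m+3}&\mathbb P(\HH^m\oplus\HH)&\kappa_m^a
\end{array}
\]
The first five rows give all bundles in $(i)$--$(iii)$. Indeed, $\pi_jSO(4)=\pi_jS^3\oplus\pi_jS^3$ for $j\geq2$, left multiplication generates $\pi_3SO(j)$ for $j\geq5$, and $\pi_4SO(6)=0$. The last three rows give the bundles in $(iv)$ and $(v)$.

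The fixed point is $(0,o)\in O_1\times F$, where $o$ is the base point of $H/L$, and we use a product chart there. The summand $E\subset W$ is one of $E_1,E_2$, and the other lies in $T_oF$. The fixed set of $B$ is $\{e=0\}$, and the other orbits are round spheres parallel to $E$. We record three facts.
\begin{enumerate}
\item[(B1)] The connection \eqref{eq:omega} on $P_\gamma$ is flat near $\{e=0\}$, by \eqref{eq:central}.
\item[(B2)] The projection of $\supp\phi\times\{0\}$ to $B$ misses $\{e=0\}$, by \eqref{eq:support}.
\item[(B3)] If $y\in B$ has $e\neq0$, then the orbit $Gy\subset B$ and all $G_y$-orbits in $F$ have codimension at least two.
\end{enumerate}
For $Gy$, (B3) is clear. In the first five rows, $\dim G_y\leq1$ and $\dim F\geq3$. In the last three, $G_y$ fixes $o$ and a non-zero vector of $T_oF$, because $T_oF$ contains a copy of $E$. So $G_y$ is not transitive on $S(T_oF)$, and its orbits near $o$ have codimension at least two. Orbits of maximal dimension are dense, so the same holds throughout $F$.

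\subsection{Homogeneous spaces}\label{ssec:homogeneous}
Let $M=U(m+2)/(SU(2)\times U(m))$ or $Sp(m+2)/(Sp(2)\times Sp(m))$, with base point $o$. Then $T_oM$ consists of the matrices
\begin{equation}\label{eq:matrix}
(z,t)=\begin{pmatrix}itI_2&-z^\dagger\\ z&0\end{pmatrix},\qquad z\in\F^{m\times2},\quad t\in\R,
\end{equation}
with $t=0$ in the quaternionic case. The group $G$ acts through the last factor of the isotropy group, by $z\mapsto gz$. The two columns of $z$ are the components $e_1,e_2$. For $(v)(d)$, replace $m$ by $2m$ in the complex case and let $G=Sp(m)\subset SU(2m)$.

\section{The geometry of connection metrics}\label{sec:geometry}

Let $\pi:P\to B$ be a principal $H$-bundle over a closed Riemannian manifold, with connection $\omega$. For $0<s\leq1$ let
\[
g_s=\pi^*g_B+s^2|\omega|^2 .
\]
Then $\diam(P,g_s)\leq\diam B+s\diam H$. We identify $(T_pP,g_s)$ isometrically with $T_{\pi(p)}B\oplus\lie h$ through $(d\pi,s\omega)$. The next estimate is a form of the standard computation behind \cite{Po,Na,FY}.

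\begin{proposition}\label{prop:shrink}
There is a constant $C$, independent of $s$, such that all vectors $(X,U)$, $(Y,V)$ of length at most one satisfy
\begin{equation}\label{eq:shrink}
K_{g_s}\big((X,U),(Y,V)\big)\geq K_B(X,Y)+\frac{|[U,V]|^2}{8s^2}-Cs .
\end{equation}
Over an open set where $\omega$ is flat, one can take $C=0$.
\end{proposition}
\begin{proof}
Let $\Omega$ be the curvature of $\omega$, and define $\Omega_U$ by $\lr{\Omega_UX,Y}=\lr{\Omega(X,Y),U}$. Write $X,Y,X'$ for horizontal lifts of fields on $B$, and $\bar U$ for the vertical field with $s\omega(\bar U)=U$. Koszul's formula gives
\[
\nabla_XY=\nabla^B_XY-\tfrac s2\overline{\Omega(X,Y)},\qquad
\nabla_X\bar U=\nabla_{\bar U}X=\tfrac s2\Omega_UX,\qquad
\nabla_{\bar U}\bar V=\tfrac1{2s}\overline{[U,V]}.
\]
By equivariance, the derivative of $\Omega(X,Y)$ along $\bar U$ is $-s^{-1}[U,\Omega(X,Y)]$. Hence
\begin{align*}
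R(X,Y)X'&=R^B(X,Y)X'+O(s),\\
R(X,\bar U)\bar V&=-\tfrac14\Omega_{[U,V]}X-\tfrac{s^2}4\Omega_U\Omega_VX,\\
R(\bar U,\bar V)\bar U'&=-\tfrac1{4s^2}\overline{[[U,V],U']}.
\end{align*}
Expand the left side of \eqref{eq:shrink} by the number of vertical entries. The terms with at most one add up to $K_B(X,Y)+O(s)$. Those with two are $O(|[U,V]|+s^2)$, by the second formula and the Bianchi identity. Those with three vanish, and the term with four is $|[U,V]|^2/4s^2$. Now \eqref{eq:shrink} follows from
\[
C_1|[U,V]|\leq\frac{|[U,V]|^2}{8s^2}+2C_1^2s^2 .
\]
Where $\omega$ is flat, $g_s$ is locally a product and there are no error terms.
\end{proof}

\section{Small fibers and Ricci curvature}\label{sec:ricci}

\subsection{Proof of Theorem \ref{thm:criterion}}
Let $P=P_\phi\to M\times N$ carry the connection \eqref{eq:omega}, with $\supp\chi\subset Z\times N$. The $\star$-action preserves $g_s$, so by Proposition \ref{prop:sum} it induces a submersion metric $g'_s$ on $(M\times N)\#\Sigma_\phi$. Section \ref{sec:geometry} and O'Neill's inequality give the stated bounds on diameter and sectional curvature for small $s$. It remains to prove that $\Ric_{g_s'}>0$ for small $s$.

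In $TP=TM\oplus TN\oplus\lie g$ we have $\xi^\star=(\xi^*,0,s\omega(\xi^\star))$. The normal space of a $\star$-orbit is therefore $\mathcal D\oplus TN$, where $\mathcal D\subset TM\oplus\lie g$ has dimension $\ell$ and contains $\mathcal H\oplus0$. Let $v=(X,T,U)$ be a unit vector in this normal space, and let $(Y,V)\in\mathcal D$ be any unit vector. Complete $(Y,V)$ to an orthonormal basis of $\mathcal D$, add an orthonormal basis of $TN$, and sum \eqref{eq:shrink} over these vectors. By O'Neill's inequality, with a new constant $C$,
\begin{equation}\label{eq:ricci}
\Ric_{g'_s}(v)\geq\Ric_N(T)+K_M(X,Y)+\frac{|[U,V]|^2}{8s^2}-\ell\delta|X|^2-Cs .
\end{equation}

\smallskip\noindent\emph{Off $Z\times N$.} Here $\omega=\omega_0$ and $\sec_M\geq0$, so the last two terms of \eqref{eq:ricci} can be omitted. At $(x,h)$ the map $\xi\mapsto\omega_0(\xi^\star)=\mathrm{Ad}_{h^{-1}}\xi$ is onto. Hence $\mathcal D$ meets $0\oplus\lie g$ trivially and projects isomorphically onto $TM$. So $(X,T)\neq0$, and $Y$ may be chosen in any direction. Hypothesis (1) gives $\Ric_{g'_s}(v)>0$ for every $s$.

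\smallskip\noindent\emph{Over $Z\times N$.} Suppose there are $s_j\to0$ and unit vectors $v_j=(X_j,T_j,U_j)$ as above, at points $p_j$ over $Z\times N$, with $\Ric_{g'_{s_j}}(v_j)\leq0$. Pass to a subsequence with $p_j\to p$ and $(X_j,T_j,U_j)\to(X,T,U)$. After applying an element of the $\star$-action, $p=(x,1)$ in one of the two trivializations.

If $U=0$, then $(X,T)\neq0$. Apply \eqref{eq:ricci} with $(Y_j,0)$, where the unit vector $Y_j\in\mathcal H$ satisfies $K_M(X_j,Y_j)\geq c|X_j|^2$, as hypothesis (2) allows. This gives the contradiction
\[
0\geq\Ric_N(T)+(c-\ell\delta)|X|^2>0 .
\]

If $U\neq0$, consider $\lie m=\lie g_x^\perp$, which is non-zero because $x$ is not fixed. The subalgebra generated by $\lie m$ is normalized by $\lie g_x$ and by $\lie m$. It is thus a non-zero ideal, and so equals $\lie g$. As $\lie g$ has trivial center, some unit $V\in\lie m$ has $[U,V]\neq0$.

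\begin{claim}
There are unit vectors $(Y_j,V_j)\in\mathcal D$ at $p_j$, for the metric $g_{s_j}$, converging to $(0,V)$.
\end{claim}
\begin{proof}
It suffices to show that $g_{s_j}\big((0,0,V),\xi_j^\star\big)\to0$ whenever $\xi_j^\star(p_j)$ has $g_{s_j}$-length one. Put $\zeta_j=s_j\xi_j$. At $p_j$ we have $|\zeta_j^*|\leq s_j$ and $|\omega(\zeta_j^\star)|\leq1$. Since the $\star$-action is free and $P$ is compact, the sequence $\zeta_j$ is bounded. Each of its limit points $\zeta$ lies in $\lie g_x$. For such $\zeta$, $\exp(t\zeta)\star(x,1)=(x,\exp t\zeta)$, so $\omega_p(\zeta^\star)=\zeta$. The inner product in question equals $\lr{V,\omega(\zeta_j^\star)}$, and all its limit points are $\lr{V,\zeta}=0$.
\end{proof}

With these vectors, the bracket term in \eqref{eq:ricci} tends to $+\infty$ while the other terms stay bounded. This is again a contradiction, and Theorem \ref{thm:criterion} is proved.\qed

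\subsection{Bundles over spheres}\label{ssec:proofbundles}
Let $M=P_\gamma/L$ be as in section \ref{ssec:bundles}, with $B$ the unit round sphere. Give $M$ the metric induced by the connection metric $g_t$ on $P_\gamma$. We check the hypotheses of Theorem \ref{thm:criterion} for all small $t$.

By (B1) and (B2), there is $r>0$ such that $\omega$ is flat over $\{|e|<r\}$ and $\supp\phi\times\{0\}$ lies over $\{|e|>r\}$. Let $Z\subset M$ be the preimage of $\{|e|\geq r\}$. It contains no fixed points.

The horizontal spaces of $P_\gamma\to M$ are $TB\oplus\lie p$, where $\lie p=\lie l^\perp$. As $F$ has rank one, $|[U,V]|$ is at least a positive constant times $|U\wedge V|$ on $\lie p$. For small $t$ and unit vectors, Proposition \ref{prop:shrink} and O'Neill's inequality give
\begin{equation}\label{eq:bundle}
K_M\big((X,U),(Y,V)\big)\geq|X\wedge Y|^2+|U\wedge V|^2-Ct,
\end{equation}
with $C=0$ off $Z$. This proves (1), and shows that we can take $\delta=Ct$.

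For (2), take a point of $Z$ over $y\in B$. The action fields there are $(\xi_y^*,t\Lambda\xi)$, where $\Lambda\xi$ is the $\lie p$-component of $\omega(\xi^\star)$. The map $\Lambda$ is uniformly bounded and independent of $t$, and $\Lambda\lie g_y$ is the tangent space of the $G_y$-orbit in the fiber. Let $(X,U)$ be a unit vector.

If $|X|^2\geq\frac12$, use (B3) to choose a unit $Y\in T_yB$ orthogonal to $Gy$ and to $X$. Then $(Y,0)\in\mathcal H$, and the right side of \eqref{eq:bundle} is at least $\frac12-Ct$.

Otherwise $|U|^2\geq\frac12$. Use (B3) to choose a unit $V\in\lie p$ orthogonal to $\Lambda\lie g_y$ and to $U$. The functional $\xi\mapsto\lr{V,\Lambda\xi}$ vanishes on $\lie g_y$, so it equals $\lr{Y,\xi_y^*}$ for a unique $Y$ tangent to $Gy$. The orbits in the compact set $\{|e|\geq r\}$ all have the same dimension, so $|Y|$ is uniformly bounded. The vector $(-tY,V)$ lies in $\mathcal H$. After normalizing it, the right side of \eqref{eq:bundle} is at least $\frac12-O(t)$.

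Thus (2) holds for small $t$ with $c=\frac13>\ell Ct$.

\begin{remark}
Take the product metric on $S^4\times S^3$, with the action in the first row of the table. At $(y,v)$ with $y$ fixed and $v\neq\pm1$, we have $\mathcal H=T_yS^4\oplus\R X$ with $X$ tangent to $S^3$. So $K(X,Y)=0$ for all $Y\in\mathcal H$. Property \eqref{eq:central} is what lets us leave such points outside $Z$.
\end{remark}

\subsection{Homogeneous spaces}\label{ssec:proofhomogeneous}
Give the spaces of section \ref{ssec:homogeneous} the normal homogeneous metric induced by $\frac12\operatorname{Re}\tr(XY^\dagger)$. O'Neill's inequality gives $K(X,Y)\geq\frac14|[X,Y]|^2$ at $o$, so we take $\delta=0$.

\begin{claim}\label{claim:matrix}
Suppose the two columns of $z$ have different lengths. If $(X,t)\in T_oM$ commutes with $(zA,0)$ for every Hermitian $2\times2$ matrix $A$, then $(X,t)=0$.
\end{claim}
\begin{proof}
Compute the bracket using \eqref{eq:matrix}. Its off-diagonal block for $A=I$ gives $t=0$. Its diagonal blocks give
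\[
X^\dagger zA=Az^\dagger X,\qquad XAz^\dagger=zAX^\dagger .
\]
By the first equation, $X^\dagger z$ is Hermitian and commutes with all Hermitian matrices. So $X^\dagger z=\lambda I$ with $\lambda\in\R$. Multiply the second equation by $z$ on the right, and then by $z^\dagger$ on the left:
\[
XAz^\dagger z=\lambda zA,\qquad \lambda Az^\dagger z=\lambda z^\dagger zA .
\]
Since $z^\dagger z$ is not scalar, $\lambda=0$. Hence $XAw=0$ for all $A$, where $w$ is a non-zero column of $z^\dagger z$. The vectors $Aw$ span $\F^2$, so $X=0$.
\end{proof}

In particular $\Ric>0$ at $o$, hence everywhere, and (1) holds for any $Z$. By \eqref{eq:support}, the projection of $\supp\phi\times\{0\}$ to $T_oM$ has a compact invariant neighborhood $Z_0$ on which $0<|e_1|<|e_2|$. Put $Z=\exp_o(rZ_0)$ for small $r>0$, and replace $\phi$ by $\phi(\cdot/r)$. Then $Z$ has no fixed points, and $\supp\phi\times\{0\}\subset\operatorname{int}Z\times N$.

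Let $\{A_i\}$ be a real basis of the Hermitian matrices. The functions $\frac12\operatorname{Re}\tr(zA_iz^\dagger)$, read in normal coordinates at $o$, are $G$-invariant. Their Riemannian gradients $Y_i$ therefore lie in $\mathcal H$. As $r\to0$, the vector $Y_i/r$ at $\exp_o(rz,rt)$ converges to $(zA_i,0)$, uniformly for $(z,t)\in Z_0$. By Claim \ref{claim:matrix} and compactness, we can fix $r$ so small that $\sum_iK(X,Y_i)$ has a positive lower bound over all unit vectors $X$ at points of $Z$. The $Y_i$ are bounded on $Z$, so (2) holds with some $c>0=\ell\delta$.

\subsection{Proof of Theorem \ref{thm:main}}
By section \ref{sec:examples}, each sphere $\Sigma$ in the statement is $\Sigma_{\phi^a}$ for a commutator $\phi$ in \eqref{eq:spheres}, and $\supp\phi^a\subset\supp\phi$. By sections \ref{ssec:proofbundles} and \ref{ssec:proofhomogeneous}, each $M$ has metrics satisfying the hypotheses of Theorem \ref{thm:criterion}, with uniformly bounded diameter and arbitrarily small $\delta$. Hence $(M\times N)\#\Sigma$ has positive Ricci curvature whenever $N$ does or is a point.

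Suppose now that $N$ is a point or has metrics satisfying \eqref{eq:goal}, as $S^2$ does. Then Theorem \ref{thm:criterion} gives a constant $D$ and, for every $n$, a metric on $(M\times N)\#\Sigma$ with $\Ric>0$, $\diam\leq D$ and $\sec\geq-1/(n^3D^2)$. Multiplying lengths by $1/(nD)$ yields \eqref{eq:goal}.\qed

\end{document}
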